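\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corollaryx}[thmx]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\rd}{\mathrm d}
\newcommand{\rD}{\mathrm D}
\newcommand{\rSD}{\mathrm{SD}}
\newcommand{\hE}{\widehat E}
\newcommand{\hW}{\widehat W}
\DeclareMathOperator{\Rea}{Re}

\title{$k$-dilations of Milnor fibers via winding numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

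\begin{document}

\begin{abstract}
Zhou proved that the Milnor fiber of $x_0^k+\dots+x_m^k$ has order of dilation and of semi-dilation equal to $k-1$ when $m\ge k$. We give a short proof which uses no Gromov--Witten invariants and no neck-stretching. It filters the Floer complex of the ambient ball by the winding number around the Milnor fiber. The same argument produces a dilation of some order on the Milnor fiber of any weighted homogeneous isolated singularity whose weights add up to more than its degree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic problem about Liouville domains is to decide which of them embed exactly into which others. Zhou \cite{Zhou} obstructed such embeddings by two numerical invariants, the orders of dilation and of semi-dilation, which extend the dilations of Seidel--Solomon \cite{SS}. He showed that all finite orders occur by computing them for the Milnor fibers of Fermat singularities. The aim of this paper is a simpler proof of that result.

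\subsection{The order of dilation}
All coefficients are rational. The positive $S^1$-equivariant symplectic cohomology of a connected Liouville domain $W$ is a $\Q[u]$-module, with a $\Q[u]$-linear connecting map
\[
\partial:SH^*_{S^1,+}(W)\to H^{*+1}(W)[u^{-1}].
\]
Here $|u|=2$, and $V[u^{-1}]$ stands for $V\otimes(\Q[u,u^{-1}]/u\Q[u])$. A class $\alpha$ with $u^{l+1}\alpha=0$ is an \emph{$l$-dilation} if $\partial\alpha=1$. It is an \emph{$l$-semi-dilation} if the component of $\partial\alpha$ in $H^0(W)u^0$ is $1$. The least $l$ for which such a class exists is denoted by $\rD(W)$, respectively $\rSD(W)$. Thus $\rSD(W)\le\rD(W)\le\infty$.

\begin{thmx}[{Zhou \cite[Theorem A]{Zhou}}]\label{thm:A}
Let $m\ge k\ge1$, and let $W_{k,m}$ be the Milnor fiber of $x_0^k+\dots+x_m^k$. Then $\rD(W_{k,m})=\rSD(W_{k,m})=k-1$. In particular, $W_{k,m}$ has a $(k-1)$-dilation and has no $(k-2)$-dilation.
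\end{thmx}

The proof in \cite{Zhou} writes down the dilation explicitly. It relies on the Diogo--Lisi description of the Floer differential of a divisor complement \cite{DL}, on two Gromov--Witten invariants of projective hypersurfaces, and on a cascades model for the circle action. The lower bound needs a separate result on Lefschetz fibrations. We replace all four ingredients by one comparison theorem.

\subsection{Comparison with the ambient domain}
Roughly, a \emph{hypersurface of degree $q$} in a Liouville domain $E$ is the symplectic zero set of a complex function which has weight $q$ under the Reeb flow; see Definition \ref{def:hyp}. For example, $W_{k,m}$ has degree $k$ in the ball of $\C^{m+1}$, and degree $1$ in $W_{k,m+1}$. A superscript $<a$ refers to a Hamiltonian of slope $a$.

\begin{thmx}\label{thm:B}
Let $W\subset E$ be a hypersurface of degree $q$, and suppose that $a>0$ is not a Reeb period of $\partial E$. There is a map of graded $\Q[u]$-modules
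\[
\iota:SH^{*,<a}_{S^1,+}(W)\to SH^{*,<a}_{S^1,+}(E)
\]
such that
\begin{enumerate}
\item $(\partial\iota\alpha)|_W=\partial\alpha$ for every $\alpha$;
\item $u^{\lfloor aq\rfloor}$ annihilates the cokernel of $\iota$.
\end{enumerate}
\end{thmx}

In the ball, with $a$ just above $1$, there is a class $\alpha'$ with $\partial\alpha'=u^{-m}$. If $m\ge k$, then $u^m\alpha'$ comes from $W_{k,m}$, and this is the dilation. Its order is then determined by degree considerations.

To prove Theorem \ref{thm:B}, we filter the Floer complex of $E$ by the winding number around $W$. One graded piece is the Floer complex of $W$. Above it lie the pieces of winding number $1,\dots,\lfloor aq\rfloor$, and $u$ acts by zero on the equivariant cohomology of each of them because the winding number is invertible in $\Q$. We never need to compute these pieces. For this reason the existence argument applies well beyond the Fermat case.

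\begin{corollaryx}\label{cor:C}
Let $f:\C^{m+1}\to\C$, $m\ge1$, be a polynomial with an isolated singularity which is homogeneous of degree $q$ for positive integer weights $w_0,\dots,w_m$. If $\sum w_j>q$, then its Milnor fiber has an $l$-dilation for some $l$.
\end{corollaryx}

This covers the Brieskorn polynomials $\sum x_j^{a_j}$ with $\sum 1/a_j>1$, for which existence was conjectured in \cite[\S5.2]{Zhou}. That conjecture also predicts the order, which we determine only in the Fermat case.

\begin{remark}
The case $k=2$ of Theorem \ref{thm:A} goes back to \cite{SS}, and Li \cite{Li} treated $k=m=3$ by an algebraic method. Other constructions of dilations and semi-dilations on divisor complements appear in \cite[Theorem 6.1]{GP} and \cite[Theorem 1.9]{Zhou2}. Both take Gromov--Witten invariants as input.
\end{remark}

\begin{remark}
Several ideas below are borrowed. McLean \cite{McL} filtered the symplectic homology of a Lefschetz fibration by winding in the base. The Floer complex of a fiber appears as a quotient complex in \cite[Lemma 7.2]{SS}, and equivariantly in \cite{ZhaoT,Zhou}; part (1) of Theorem \ref{thm:B} is a variant of this. Lemma \ref{lem:wind} is an elementary case of the winding estimates of \cite{HWZ}, compare \cite[\S2.1]{PS}. Equation \eqref{eqn:cartan} is a Floer version of Cartan's homotopy formula. Proving the lower bound by increasing $m$ is Zhou's strategy. The new step is part (2) of Theorem \ref{thm:B} and its use to produce dilations. It was suggested by the factor $u\cdot 2u\cdots ku$ in Givental's treatment of hypersurfaces \cite{Giv}.
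\end{remark}

\subsection*{Organization of the paper}
Conventions are fixed in \S\ref{s2}. We prove Theorem \ref{thm:B} in \S\ref{s3}, and deduce Theorem \ref{thm:A} and Corollary \ref{cor:C} in \S\ref{s4}. Beyond the foundations of Floer theory, we quote only the connectivity of Milnor fibers and links and the first page of the Morse--Bott spectral sequence. No result of \cite{Zhou} is used.

\section{Preliminaries}\label{s2}

\subsection{Symplectic cohomology}\label{s21}
We recall the standard construction \cite{Sei,BO,Gutt,Zhao}. Let $(E,\lambda)$ be a connected Liouville domain with a trivialization of $\det_\C TE$. Let $\hE$ be its completion, with radial coordinate $r$, so that $\partial E=\{r=1\}$. We put $S^1=\R/\Z$ and $\rd\lambda(\cdot,X_H)=\rd H$, and we grade orbits by $\frac12\dim E-\mu_{CZ}$.

Fix $a>0$ which is not a Reeb period. Let $H_0$ be a $C^2$-small Morse function on $E$, extended by $h(r)$ for $r\ge1$, where $h'$ increases strictly from a small positive number to $a$ and then stays constant. An \emph{admissible} Hamiltonian $H$ of slope $a$ is a small, non-degenerate, time-dependent perturbation of $H_0$, the perturbation having compact support in $\{r>1\}$.

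It is enough for the perturbation to be small in $C^1$ and bounded in $C^2$. The first condition keeps the orbits and their actions close to those of $H_0$. Hence the action gap between constant and non-constant orbits is respected by the differentials below, and by continuation maps between two perturbations. The second condition keeps the degrees in a fixed range, so that one large $N$ suffices in what follows.

Let $J$ be a compatible almost complex structure, of contact type at infinity. Extend $(H,J)$ to an equivariant family over $S^{2N+1}$ as in \cite{BO}, independent of time and of the parameter on $E$. The span $C(E)$ of the $1$-periodic orbits carries operators $\delta^j$ of degree $1-2j$. The coefficient of $\gamma_-$ in $\delta^j\gamma_+$ counts rigid solutions $v:\R\times S^1\to\hE$ in a family of equations
\begin{equation}\label{eqn:floer}
\partial_sv+J_{s,t}(\partial_tv-X_{H_{s,t}})=0.
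\end{equation}
Near $s=\pm\infty$, up to a shift of $t$, the data equal $(H_t,J_t)$ and $v$ converges to $\gamma_\pm$. The sum $\delta=\sum u^j\delta^j$ is a differential on $C(E)[u^{-1}]$; one says that $C(E)$ is an $S^1$-complex.

The operator $\delta^0$ is the Floer differential, and $\delta^1$ is the BV operator. The family defining $\delta^1$ is parametrized by $\tau\in S^1$, and its solutions converge to $\gamma_-(t+\tau)$ and $\gamma_+(t)$. We choose its data at $\tau=0$ to be $(H_t,J_t)$ for all $s$. This is consistent with transversality because $(H,J)$ is regular.

The constant orbits span a subcomplex $C_0(E)$. It is the Morse complex of $E$, with $\delta^j=0$ for $j\ge1$. Put $C_+(E)=C(E)/C_0(E)$. The cohomologies of $C_+(E)$ and $C_+(E)[u^{-1}]$ are $SH^{*,<a}_+(E)$ and $SH^{*,<a}_{S^1,+}(E)$, and $\partial$ is the connecting map. These do not depend on the choices. Their colimits as $a\to\infty$ are invariant under deformations of the Liouville domain.

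\subsection{A constraint from the grading}
Taking a homogeneous component, we may assume that a (semi)-dilation has degree $-1$. Every equivariant class is killed by a power of $u$, so $\rD(W)<\infty$ as soon as $1$ is in the image of $\partial$.

\begin{proposition}\label{prop:degree}
Let $l$ be $\rD(W)$ or $\rSD(W)$. If $l<\infty$, then $SH_+^{2l-1}(W)\ne0$.
\end{proposition}
\begin{proof}
Let $\alpha$ be an $l$-(semi)-dilation. Then $u^l\alpha\neq0$, by minimality if $l>0$ and because $\partial\alpha\ne0$ if $l=0$. This class has degree $2l-1$ and is killed by $u$. The exact sequence
$0\to C_+\to C_+[u^{-1}]\xrightarrow{u}C_+[u^{-1}]\to0$
shows that it comes from $SH_+^{2l-1}(W)$.
\end{proof}

\section{Hypersurfaces of Liouville domains}\label{s3}

\begin{definition}\label{def:hyp}
Assume that the Reeb flow on $\partial E$ is periodic. A \emph{hypersurface of degree} $q\in\Z_{>0}$ is a set $W=E\cap g^{-1}(0)$, where $g:\hE\to\C$ is smooth and satisfies the following.
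\begin{enumerate}
\item Zero is a regular value, $\hW=g^{-1}(0)$ is connected and symplectic, and $\rd g$ is orientation preserving on its symplectic normal bundle $\cN$.
\item Near $\{r\ge1\}$, the Liouville field is tangent to $\hW$, and $\rd g(X_r)=2\pi i q\,g$.
\end{enumerate}
\end{definition}

Then $W$ is a Liouville domain with completion $\hW$ and radial coordinate $r$. We trivialize $\det_\C TW$ using $\rd g:\cN\cong\C$. On $\hE\setminus\hW$ we have the closed form
\[
\theta=\tfrac1{2\pi}\,\rd\arg g,
\]
and $\theta(X_r)=q$ for $r\ge1$. The \emph{winding number} of a loop is the integral of $\theta$ over it.

\subsection{Adapted Hamiltonians}
A function $P$ is \emph{adapted} if $X_P$ is tangent to $\hW$, that is, if $\rd P|_{\cN}=0$. In this case $\rd g(X_P)$ vanishes along $\hW$, so over any compact set
\begin{equation}\label{eqn:C2}
|\theta(X_P)|\le \mathrm{const}\cdot\|P\|_{C^2}.
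\end{equation}
A compatible $J$ is \emph{adapted} if $\rd g\circ J=i\,\rd g$ along $\hW$. Functions and compatible almost complex structures on $\hW$ have adapted extensions. The contact type condition can be kept, since $\cN$ lies in the contact distribution for $r\ge1$.

\begin{proposition}\label{prop:ham}
There is an adapted admissible $H$ of slope $a$, with $H|_{\hW}$ admissible, which has the following properties.
\begin{enumerate}
\item For some $c>0$ and some neighborhood $U$ of the orbits in $\hW$, we have $c\le\theta(X_{H_t})\le1-c$ on $U\setminus\hW$ for all $t$.
\item Non-constant orbits outside $\hW$ have winding number in $\{1,\dots,\lfloor aq\rfloor\}$.
\item An orbit in $\hW$ has the same degree in $\hW$ as in $\hE$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $g=g_1+ig_2$. A direct calculation gives $\theta(X_{\pi|g|^2})=b$, where $b=\rd g_2(X_{g_1})$ is smooth on $\hE$ and positive along $\hW$. So $\mu=\pi|g|^2/b$ is defined near $\hW$, and
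\begin{equation}\label{eqn:mu}
\theta(X_\mu)=1+\pi|g|^2\theta(X_{1/b})=1+O(|g|).
\end{equation}

Take an adapted function on $E$ which equals $r$ near $\partial E$ and is Morse on $W$. Add a large multiple of $|g|^2$ near its critical points in $W$. These become non-degenerate, and by \eqref{eqn:C2} the value of $\theta$ on the Hamiltonian field lies between two positive constants near them. Make the function Morse by a perturbation away from $W$, multiply it by a small constant, and extend it by $h(r)$. This gives an adapted $H_0$ for which (1) holds at the constant orbits.

The other orbits of $H_0$ lie on finitely many levels $r=r_T$, where $h'(r_T)=T$ is a Reeb period below $a$. We slow down the rotation around $\hW$ on these levels. Choose $\psi(r)$ with compact support in $(1,\infty)$ and equal to $qT-\frac12$ near each $r_T$. Choose $\chi:[0,\infty)\to\R$ with $\chi(0)=0$, $\chi'(0)=1$, $0\le\chi'\le1$, and $\chi'=0$ on $[1,\infty)$. For small $\eta>0$ set
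\[
K=H_0-\psi(r)\,\eta\,\chi(\mu/\eta),
\]
where $\chi(\mu/\eta)$ is extended by $\chi(1)$ away from $\hW$. Then $K$ is adapted and agrees with $H_0$ on $\hW$. Since $|\rd\mu|=O(\sqrt\mu)$, the difference $K-H_0$ is $O(\sqrt\eta)$ in $C^1$ and bounded in $C^2$. Hence the non-constant orbits of $K$ approach the levels $r_T$ as $\eta\to0$. Near $r_T$, equation \eqref{eqn:mu} gives
\[
\theta(X_K)=qh'(r)-(qT-\tfrac12)\chi'\,\theta(X_\mu)
=(1-\chi')\,qT+\tfrac12\chi'+O(|r-r_T|+\sqrt\eta),
\]
where $\chi'$ is evaluated at $\mu/\eta$. The main term lies between $\frac12$ and $qT$, and tends to $\frac12$ at $\hW$. So for small $\eta$ we get (1), and also $0<\theta(X_K)<\lfloor aq\rfloor+1$, with a uniform margin, near all non-constant orbits. This implies (2). By \eqref{eqn:C2}, both properties survive $C^2$-small adapted perturbations.

Use such a perturbation to make the restriction to $\hW$ non-degenerate. By (1), the linearized flow along an orbit in $\hW$ turns every vector of $\cN\cong\C$ through an angle strictly between $0$ and $2\pi$. The normal part of this flow is therefore non-degenerate, with Conley--Zehnder index $1$. So these orbits are non-degenerate in $\hE$, and (3) holds. The remaining orbits stay away from $\hW$, and a last perturbation supported off $\hW$ makes them non-degenerate.
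\end{proof}

\subsection{The winding filtration}
Fix $H$ as above. For an orbit $\gamma$ outside $\hW$, let $\nu(\gamma)$ be its winding number. For an orbit in $\hW$, put $\nu(\gamma)=\frac12$. Let $F_n\subset C(E)$ be the span of the orbits with $\nu\le n$. Proposition \ref{prop:ham}(2) gives
\begin{equation}\label{eqn:filt}
F_0\subset C_0(E)\subset F_{1/2}\subset F_1\subset F_2\subset\cdots,
\end{equation}
and $C(E)/F_{1/2}$ involves only the winding numbers $1,\dots,\lfloor aq\rfloor$.

\begin{lemma}\label{lem:wind}
Let $\zeta:\R\times S^1\to\C$ be a smooth solution of $\partial_s\zeta+i\partial_t\zeta+2\pi A\zeta=0$, where $A$ is a locally bounded complex function. Assume $\zeta\not\equiv0$. Then the zeros of $\zeta$ are isolated. The winding number $\nu(s)$ of $\zeta(s,\cdot)$ is non-decreasing, and it jumps whenever $s$ passes a zero. Moreover:
\begin{enumerate}
\item If $\zeta\to0$ uniformly as $s\to+\infty$ and $\Rea A\le1$ for $s\gg0$, then $\nu(s)\le0$ wherever it is defined.
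\item If $\zeta\to0$ uniformly as $s\to-\infty$ and $\Rea A\ge0$ for $s\ll0$, then $\nu(s)\ge1$ wherever it is defined.
\end{enumerate}
\end{lemma}
\begin{proof}
By the similarity principle \cite[\S2]{FHS}, $\zeta$ is locally a holomorphic function times a continuous function without zeros. This proves the first assertions. It also shows that $L(s)=\frac1{2\pi}\int_0^1\log|\zeta(s,t)|\,\rd t$ is continuous. Dividing the equation by $\zeta$ and taking real parts, we find
\[
L'(s)=\nu(s)-\int_0^1\Rea A(s,t)\,\rd t
\]
outside a discrete set. If (1) failed, then $L'\ge0$ for $s\gg0$. If (2) failed, then $L'\le0$ for $s\ll0$. Either contradicts $L\to-\infty$ at that end.
\end{proof}

\begin{proposition}\label{prop:mono}
Let $v$ solve \eqref{eqn:floer} for adapted data, with limits $\gamma_\pm$. Then $\nu(\gamma_-)\le\nu(\gamma_+)$. If both equal $\frac12$, then $v$ lies in $\hW$. If both equal the same integer, then $v$ misses $\hW$.
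\end{proposition}
\begin{proof}
Suppose that $\zeta=g\circ v$ is not identically zero. Since $\partial_tv=X_H+J\partial_sv$, we have
\[
\partial_s\zeta+i\partial_t\zeta=(\rd g+i\,\rd g\circ J)(\partial_sv)+i\,\rd g(X_H).
\]
Both $\rd g+i\,\rd g\circ J$ and $\rd g(X_H)$ vanish along $\hW$, so they are $O(|g|)$. Thus $\zeta$ satisfies the equation of Lemma \ref{lem:wind}, with
\[
\Rea A=\theta(X_H)+O(|\partial_sv|)
\]
where $\zeta\ne0$. Put $A=\frac12$ at the zeros. At an end in $\hW$ we have $\zeta\to0$ and $\partial_sv\to0$, so eventually $0<\Rea A<1$ by Proposition \ref{prop:ham}(1). At an end outside $\hW$ we eventually have $\nu(s)=\nu(\gamma_\pm)$. In all cases the lemma gives $\nu(\gamma_-)\le\nu(s)\le\nu(\gamma_+)$. If the outer terms agree, their value is an integer and $\zeta$ has no zeros.
\end{proof}

\subsection{The graded pieces}
\begin{proposition}\label{prop:half}
There are regular adapted data. For such data each $F_n$ is an $S^1$-subcomplex, and $F_{1/2}/F_0=C(W)$ as graded $S^1$-complexes.
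\end{proposition}
\begin{proof}
Let $v$ be a solution in $\hW$. Its linearized operator preserves sections of $v^*T\hW$. On the quotient bundle, trivialized by $\rd g$, it induces an operator $\partial_s+i\partial_t+S(s,t)$ with $S$ real linear. At either end, the limiting equation $\dot\zeta=iS\zeta$ is the linearized normal flow. Its angular velocity is $\Rea(S\zeta/\zeta)$, so Proposition \ref{prop:ham}(1) gives
\begin{equation}\label{eqn:S}
\pi c\le\Rea(S\zeta/\zeta)\le2\pi-\pi c\qquad\text{for }|s|\gg0,\ \zeta\in\C\setminus\{0\}.
\end{equation}
This condition persists along the straight line from $S$ to the constant $\pi$.

Every operator on this line is Fredholm, since by \eqref{eqn:S} its asymptotic return maps have no positive real eigenvalue. It is injective, since a nonzero element of the kernel would satisfy both conclusions of Lemma \ref{lem:wind}. It has index zero, since $\partial_s+i\partial_t+\pi$ is invertible. So all these operators are invertible. In particular, $v$ is regular in $\hE$ if and only if it is regular in $\hW$, also as a solution of a parametrized problem. The deformation to $\partial_s+i\partial_t+\pi$ is compatible with gluing and with shifts of $t$. Hence it identifies the orientation lines of the orbits in the two theories, so that $v$ counts with the same sign in both.

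Now start with any adapted family, and perturb it so that its restriction to $\hW$ is regular. A solution not contained in $\hW$ meets $\hW$ in a discrete set, by the proof of Proposition \ref{prop:mono}. So the usual transversality argument \cite{FHS,BO} makes all such solutions regular by perturbations supported off $\hW$. Between constant orbits this means achieving the Morse--Smale condition, which as usual is done before scaling down the Morse function. The remaining claims follow from Propositions \ref{prop:mono} and \ref{prop:ham}(3).
\end{proof}

\begin{proposition}\label{prop:cartan}
Let $n\ge1$ be an integer and let $G=F_n/F_{n-1/2}$. Then $u$ acts by zero on $H^*(G[u^{-1}])$.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:mono}, all solutions between generators of $G$ miss $\hW$, and they can break only at generators of $G$. For a solution $v$ in the family defining $\delta^1$, with parameter $\tau\in[0,1]$, define the weight
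\[
\ell(\tau,v)=\int_0^\tau\gamma_-^*\theta+\int_\R v(\cdot,0)^*\theta .
\]
This is the integral of $\theta$ along a path from $\gamma_-(0)$ to $\gamma_+(0)$. For a Floer cylinder, use the same formula with $\tau=0$. Since $\theta$ is closed, $\ell$ is locally constant and additive under breaking. Define $\kappa^0,\kappa^1:G\to G$ by counting the same solutions as $\delta^0,\delta^1$, each multiplied by its weight.

Consider a compactified one-dimensional moduli space of pairs $(\tau,v)$, and cut it open along $\tau=0$. The solutions at $\tau=0$ are Floer cylinders of index zero, so they are stationary. Each gives two new boundary points of opposite signs. The one at $\tau=0$ has weight $0$, and the one at $\tau=1$ has weight $n$. The other boundary points are the broken solutions which appear in the relation $\delta^0\delta^1+\delta^1\delta^0=0$. The weighted count of the boundary vanishes, so
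\begin{equation}\label{eqn:cartan}
\delta^1\kappa^0+\kappa^0\delta^1+\delta^0\kappa^1+\kappa^1\delta^0=\pm n\cdot\mathrm{id}.
\end{equation}
Since $n$ is invertible in $\Q$, the kernel of $\delta^1$ on $H^*(G,\delta^0)$ equals its image.

Let $\sum_{j=0}^l c_ju^{-j}$ be a cocycle in $G[u^{-1}]$ with $l\ge1$. Then $\delta^0c_l=0$ and $\delta^1c_l=-\delta^0c_{l-1}$. So we can write $c_l=\delta^1y+\delta^0y'$ with $\delta^0y=0$. Subtracting $\delta(yu^{-l-1}+y'u^{-l})$ lowers $l$. By induction every class is represented in $Gu^0$, which is killed by $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\rho:F_{1/2}\to C(W)$ be the projection given by Proposition \ref{prop:half}. Its kernel $F_0$ lies in $C_0(E)$ by \eqref{eqn:filt}, so it identifies $F_{1/2}/C_0(E)$ with $C_+(W)$. We obtain an exact sequence of $S^1$-complexes
\[
0\to C_+(W)\to C_+(E)\to C(E)/F_{1/2}\to0 .
\]
Let $\iota$ be induced by the first map. Its cokernel embeds into the equivariant cohomology of $C(E)/F_{1/2}$. This complex is an iterated extension of $\lfloor aq\rfloor$ complexes to which Proposition \ref{prop:cartan} applies. This proves (2).

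The descending manifolds of the critical points in $W$ lie in $W$. Hence $\rho:C_0(E)\to C_0(W)$ is the Morse-theoretic restriction map. Now (1) is the naturality of the connecting map for
\[
(C(W),C_0(W))\xleftarrow{\ \rho\ }(F_{1/2},C_0(E))\hookrightarrow(C(E),C_0(E)).\qedhere
\]
\end{proof}

\section{Examples and applications}\label{s4}

\subsection{Hypersurfaces of ellipsoids}
Let $w_0,\dots,w_m$ be positive integers with sum $w$, and put $r=\pi\sum w_j|x_j|^2$. The ellipsoid $E=\{r\le1\}$ has completion $\C^{m+1}$ and radial coordinate $r$. The flow of $X_r$ is $x_j\mapsto e^{2\pi iw_jt}x_j$.

\begin{proposition}\label{prop:exist}
If $W\subset E$ is a hypersurface of degree $q<w$, then $\rD(W)<\infty$.
\end{proposition}
\begin{proof}
Take $a$ slightly larger than $1$, so that $\lfloor aq\rfloor=q$. The cohomology of $C(E)$ can be computed with the Hamiltonian $ar$. Its only orbit is the origin, which has degree $-2w$. So the cohomology of $C(E)[u^{-1}]$ vanishes in degrees above $-2w$, and the class $u^{1-w}\in H^*(E)[u^{-1}]$ maps to zero there. Thus $u^{1-w}=\partial\alpha'$ for some $\alpha'$. Since $w-1\ge q$, Theorem \ref{thm:B}(2) gives $u^{w-1}\alpha'=\iota\alpha$ for some $\alpha$. By Theorem \ref{thm:B}(1), $\partial\alpha=1$.
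\end{proof}

\subsection{Fermat singularities}\label{s42}
Take all $w_j=1$ and $f=\sum x_j^k$. We use the usual conical model of the Milnor fiber. Let $\beta(r)$ be a cutoff function equal to $1$ for $r\le\frac14$ and to $0$ for $r\ge\frac12$. For small $\epsilon>0$ put
\[
g=f-\epsilon\beta(r),\qquad W_{k,m}=g^{-1}(0)\cap\{r\le1\}.
\]
The function $g$ is holomorphic outside the shell $\frac14\le r\le\frac12$. On the shell it is $C^1$-close to the holomorphic submersion $f$, and beyond the shell it equals $f$. So $W_{k,m}$ is a hypersurface of degree $k$ in the ball. Interpolating linearly from $\beta$ to $1$ deforms it through Liouville domains to $\{f=\epsilon,\ r\le1\}$.

For $k\ge2$, the function $x_{m+1}$ also exhibits $W_{k,m}$ as a hypersurface of degree $1$ in $W_{k,m+1}$. Indeed, along $x_{m+1}=0$ we have $T\hW_{k,m+1}=T\hW_{k,m}\oplus\C$. An $l$-semi-dilation of $W_{k,m}$ exists already at some finite slope, and by Theorem \ref{thm:B}(1) its image under $\iota$ is again an $l$-semi-dilation. Therefore
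\begin{equation}\label{eqn:stab}
\rSD(W_{k,m})\ge\rSD(W_{k,m+1}).
\end{equation}

The link $Y=\partial W_{k,m}$ has dimension $2m-1$ and is $(m-2)$-connected \cite[Theorem 5.2]{Mil}. By Poincar\'e duality, $H^p(Y)=0$ for $m<p<2m-1$. The Reeb flow on $Y$ is a free circle action. It acts with weight $m+1-k$ on the volume form $\rd x_0\wedge\dots\wedge\rd x_m/\rd f$ which defines the grading. So the Morse--Bott spectral sequence of the action filtration, \cite[(3.2)]{Sei} and \cite[Theorem 5.4]{KvK}, with the column of constant orbits omitted, reads
\begin{equation}\label{eqn:MB}
\bigoplus_{j\ge1}H^{*+2j(m+1-k)}(Y)\ \Longrightarrow\ SH^*_+(W_{k,m}).
\end{equation}
Orientation local systems do not matter here. The upper bound below uses only $\dim Y$, and in the lower bound $Y$ is simply connected.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Since $k<m+1$, Proposition \ref{prop:exist} shows that $\rD(W_{k,m})$ is finite. The left side of \eqref{eqn:MB} lies in degrees at most $2m-1-2(m+1-k)=2k-3$. By Proposition \ref{prop:degree},
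\[
\rSD(W_{k,m})\le\rD(W_{k,m})\le k-1 .
\]

It remains to prove $\rSD(W_{k,m})\ge k-1$ for $k\ge2$. By \eqref{eqn:stab} we may assume $m\ge2k$. Then the summand $j=1$ of \eqref{eqn:MB} lies in degree $2k-3$ and in degrees at most $2k-2-m\le-2$. The summands $j\ge2$ lie in degrees at most $4k-2m-5\le-5$. So $2k-3$ is the only degree $\ge-1$ in which $SH_+^*(W_{k,m})$ can be nonzero. Proposition \ref{prop:degree} gives $\rSD(W_{k,m})=k-1$.
\end{proof}

\subsection{Weighted homogeneous singularities}
\begin{proof}[Proof of Corollary \ref{cor:C}]
By Proposition \ref{prop:exist}, it suffices to realize the Milnor fiber, which is connected, as a hypersurface of degree $q$ in the ellipsoid with weights $w_j$. Choose a positive function $\varphi(r)$ equal to $1$ for $r\le\frac12$ and to $r^{-1/2}$ for $r\ge\frac34$. Put
\[
g(x)=f(\varphi(r)x)-\epsilon\beta(r).
\]
For $r\ge\frac12$ we have $\rd g(X_r)=2\pi iq\,g$, and for $r\ge\frac34$ the function $g$ is invariant under the Liouville flow. As in \S\ref{s42}, the part of $\hW=g^{-1}(0)$ in $\{r\le\frac12\}$ is a Liouville domain which deforms to the Milnor fiber.

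On each level $r\ge\frac12$, the function $g$ cuts out transversely a rescaled copy of a link $f^{-1}(0)\cap\{r=\mathrm{const}\}$. On such a link the kernel of $\rd\lambda$ is spanned by $X_r$. Since $\rd\lambda(\cdot,X_r)=\rd r$, a null vector of $\rd\lambda|_{\hW}$ is tangent to the level, hence a multiple of $X_r$. It is then zero, because $\rd r|_{\hW}\ne0$. So $\hW$ is symplectic, and the orientation condition holds by connectedness. Finally, the Liouville field $Z$ of $\hW$ satisfies $\rd r(Z)=\lambda(X_r)=r$ for $r\ge\frac12$. So $W$ is obtained from $W\cap\{r\le\frac12\}$ by attaching a collar.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BO} F.~Bourgeois and A.~Oancea, \emph{$S^1$-equivariant symplectic homology and linearized contact homology}, Int. Math. Res. Not. (2017), 3849--3937.

\bibitem{DL} L.~Diogo and S.~Lisi, \emph{Symplectic homology of complements of smooth divisors}, J. Topol. 12 (2019), arXiv:1804.08014.

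\bibitem{FHS} A.~Floer, H.~Hofer and D.~Salamon, \emph{Transversality in elliptic Morse theory for the symplectic action}, Duke Math. J. 80 (1995), 251--292.

\bibitem{GP} S.~Ganatra and D.~Pomerleano, \emph{A Log PSS morphism with applications to Lagrangian embeddings}, J. Topol. 14 (2021), arXiv:1611.06849.

\bibitem{Giv} A.~Givental, \emph{Equivariant Gromov--Witten invariants}, Int. Math. Res. Not. (1996), 613--663.

\bibitem{Gutt} J.~Gutt, \emph{The positive equivariant symplectic homology as an invariant for some contact manifolds}, J. Symplectic Geom. 15 (2017), 1019--1069.

\bibitem{HWZ} H.~Hofer, K.~Wysocki and E.~Zehnder, \emph{Properties of pseudo-holomorphic curves in symplectisations II: Embedding controls and algebraic invariants}, Geom. Funct. Anal. 5 (1995), 270--328.

\bibitem{KvK} M.~Kwon and O.~van Koert, \emph{Brieskorn manifolds in contact topology}, Bull. Lond. Math. Soc. 48 (2016), 173--241.

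\bibitem{Li} Y.~Li, \emph{Exact Calabi--Yau categories and odd-dimensional Lagrangian spheres}, arXiv:1907.09257.

\bibitem{McL} M.~McLean, \emph{Symplectic homology of Lefschetz fibrations and Floer homology of the monodromy map}, Selecta Math. 18 (2012), 473--512.

\bibitem{Mil} J.~Milnor, \emph{Singular points of complex hypersurfaces}, Ann. of Math. Studies 61, Princeton University Press, 1968.

\bibitem{PS} D.~Pomerleano and P.~Seidel, \emph{Symplectic cohomology relative to a smooth anticanonical divisor}, arXiv:2408.09039.

\bibitem{Sei} P.~Seidel, \emph{A biased view of symplectic cohomology}, Current Developments in Mathematics 2006, International Press, 2008, 211--253.

\bibitem{SS} P.~Seidel and J.~Solomon, \emph{Symplectic cohomology and $q$-intersection numbers}, Geom. Funct. Anal. 22 (2012), 443--477.

\bibitem{Zhao} J.~Zhao, \emph{Periodic symplectic cohomologies}, J. Symplectic Geom. 17 (2019), arXiv:1405.2084.

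\bibitem{ZhaoT} J.~Zhao, \emph{Periodic symplectic cohomologies and obstructions to exact Lagrangian immersions}, Ph.D. thesis, Columbia University, 2016.

\bibitem{Zhou} Z.~Zhou, \emph{Symplectic fillings of asymptotically dynamically convex manifolds II--$k$-dilations}, arXiv:1910.06132.

\bibitem{Zhou2} Z.~Zhou, \emph{On the minimal symplectic area of Lagrangians}, arXiv:2012.03134.

\end{thebibliography}

\end{document}
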